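\documentclass[11pt, a4paper]{article}

\usepackage{a4wide,url}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observ}[lemma]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\tp}{top}

\begin{document}
\pagestyle{plain}

\title{Finding Two Centers in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The fastest known exact algorithms for the Euclidean two-center
  problem in $\R^d$ take about $n^d$ time. We lower the exponent to
  $d-1+\frac{1}{d+1}+\epsilon$ in every fixed dimension, at the price
  of a factor polynomial in the bit length of a coordinate. We first
  show how to pierce a set of balls with two points by trying only
  about $n^{d-1}$ positions for one of them. We then use this
  algorithm to compute optimal centers.
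\end{abstract}

\section{Introduction}

In the Euclidean \emph{two-center problem} we are given a set $P$ of
$n$ points in $\R^d$, and we look for two congruent balls of least
radius whose union contains $P$. In the plane, Sharir~\cite{sharir97}
found a near-linear algorithm, and the optimal bound $O(n\log n)$ is now
known~\cite{cowx}. For $d=3$, Agarwal, Ben~Avraham and Sharir~\cite{abs}
gave algorithms with expected running times $O(n^3\log^5 n)$ and
$O(\Phi^3n^2\log^5 n)$. Here $\Phi=r_0/(r_0-r^*)$, where $r_0$ and $r^*$
are the optimal radii for one and for two balls. Blank et
al.~\cite{blank} recently proved that the case $d=3$ is 3SUM-hard. For
larger fixed $d$ the best known bound is about $n^d$, as recorded by
Chan, He and Yu~\cite{chy}. Under the Exponential Time Hypothesis there
is no $n^{o(d)}$-time algorithm~\cite{cabello}.

The bound $n^d$ reflects the number of ways to split $P$ by a
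hyperplane. In this paper we ask whether the problem can be solved
polynomially faster than these splits can be listed. Our main interest is
in $d\geq4$, where, as far as we know, the question was open even for
integer coordinates of $O(\log n)$ bits.

\paragraph{Our results.}
We answer the question positively whenever the coordinates have
$n^{o(1)}$ bits, and we save a factor of almost $n^{d/(d+1)}$. Let
\[
  \alpha=\frac{d^2}{d+1}=d-1+\frac1{d+1}.
\]
For $L$-bit rational coordinates we compute an optimal solution in
$O(n^{\alpha+\epsilon}L^{d+4})$ expected time
(Theorem~\ref{th:rational}). The same bound holds for weighted points,
and for intersecting or covering a set of balls. For arbitrary real
coordinates the expected time is
$O(n^{\alpha+\epsilon}\log^{d+5}(2\Phi))$ (Theorem~\ref{th:real}). The
table compares the bounds when $L$ or $\log\Phi$ is $n^{o(1)}$, with
factors $n^\epsilon$ omitted.

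\begin{center}
\footnotesize
\setlength{\tabcolsep}{6pt}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l l l l|}
\hline
&$d=4$&$d=5$&$d=6$&any fixed $d\geq 4$\\ \hline
Previous bound&$n^4$&$n^5$&$n^6$&$n^d$\\ \hline
This paper&$n^{16/5}$&$n^{25/6}$&$n^{36/7}$&$n^{d-1+1/(d+1)}$\\ \hline
\end{tabular}
\end{center}

We do not obtain a bound that depends on $n$ alone, and we do not reach
the exponent $d-1$.

Our starting point is the algorithm of Ahn et al.~\cite{ahn} for disks
in the plane. They turn the two-center problem into a piercing problem
and try all combinatorially different positions of the first point. For
each position they find the second point by convex programming over a
few preprocessed subsets of the input. In $\R^d$ there can be
$\Theta(n^d)$ positions, each determined by $d$ balls. The new ingredient
is that one of these $d$ balls need not be guessed. If it is chosen
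suitably, then the other $d-1$ balls and rough estimates of the Lagrange
multipliers confine its center to a polytope that lies entirely on the
correct side of the unknown bisector. A convex program over the balls
centered in this polytope recovers the first point exactly.

Pushing a center against input points known to be on its side goes back
to the algorithms for well-separated centers in~\cite{sharir97,abs}.
The range searching structures, the random-order method for convex
programming and parametric search are also known tools, and we give
references where we use them.

\paragraph{Notation.}
The dimension $d\geq3$ and the number $\epsilon>0$ are fixed, and hidden
constants depend on them. We count operations on a real RAM that solves
semialgebraic problems of constant size in constant time. Randomization
affects only the running time.

Balls are closed. The \emph{height} of a point $z$ is $e\cdot z$, where
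$e=(0,\dots,0,1)$. If a finite family $W$ of balls has a common point,
then by strict convexity it has a unique highest common point, denoted by
$\tp(W)$. We let $\tp(\emptyset)$ be a symbol $\infty$ that is higher
than every point and lies in no ball. Cubes are axis-parallel, and the
\emph{size} of a cube is half its side length.

\section{Piercing Balls with Two Points}\label{sec:piercing}

Let $\D=\{D_1,\dots,D_n\}$ be a set of balls, where $D_i$ has center
$a_i$ and radius $r_i$. Two points \emph{pierce} $\D$ if every ball
contains one of them. We write
\[
  f_i(z)=|z-a_i|^2-r_i^2,\qquad
  D_i^\tau=\{z: f_i(z)\leq\tau\}\quad(\tau\geq0).
\]
The difference $f_i(c')-f_i(c)$ does not depend on $r_i$. This gives a
quantitative form of the bisector observation in~\cite{ahn}.

\begin{observ}\label{obs:bisector}
Suppose that $c$ and $c'$ pierce $\D$, and let
$g(a)=|c'-a|^2-|c-a|^2$. Then $g$ is an affine function, and
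$f_i(c)\leq\max\{0,-g(a_i)\}$ for every $i$.
\end{observ}

Indeed, if $f_i(c)>0$, then $f_i(c')\leq0$, and so
$f_i(c)\leq f_i(c)-f_i(c')=-g(a_i)$.

A family $W$ with a common point has a subfamily of at most $d$ balls
with the same top, which we call a \emph{basis}. To see this, apply
Helly's theorem to the balls of $W$ and the open halfspace above
$\tp(W)$. At most $d+1$ of these sets have an empty intersection, and the
halfspace must be among them.

We call a piercing pair $(c,c')$ \emph{canonical} if each of its points
is the top of at most $d$ balls of $\D$, and $c$ is not higher than $c'$.
Given any piercing pair, we can assign each ball to a point that it
contains and replace each point by the top of its balls. If one point
receives no ball, we use the other top twice. Hence:

\begin{observ}\label{obs:canonical}
If two points pierce $\D$, then some canonical pair pierces $\D$.
\end{observ}

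This leaves $O(n^d)$ positions for the lower point $c$. Below we reduce
their number to about $n^{d-1}$. We begin with the data structure that we
use both to compute these positions and to test them.

\subsection{Convex Programming Queries}

We number the balls in a uniformly random order. A \emph{violation query}
consists of a point $z$, a number $\tau$, and an intersection $\Delta$ of
$O(1)$ halfspaces in $\R^d$. It asks for the smallest index $i$, if there
is one, with $a_i\in\Delta$ and $f_i(z)>\tau$.

We combine two known structures. In both, $k$ is the number of points,
and factors $k^\epsilon$ are omitted.
\begin{enumerate}
\item Let $h=\lfloor(d+1)/2\rfloor$ and $k\leq u\leq k^h$. After $O(u)$
  preprocessing time, one can decide in $O(k/u^{1/h})$ time whether a
  halfspace contains one of $k$ points in
  $\R^{d+1}$~\cite{matousek-rep,am93}.
\item Let $1\leq m\leq k$. For $k$ points in $\R^d$, build a partition
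  tree down to subsets with $m$ points, and continue with cutting
  trees~\cite{matousek-part,csw}. The points in any halfspace are then a
  union of stored subsets. Consider the subsets with between $j$ and $2j$
  points. For $j\geq m$, there are $O(k/j)$ of them and a query uses
  $O((k/j)^{1-1/d})$. For $j<m$, there are $O((k/m)(m/j)^d)$ of them and
  a query uses $O((k/m)^{1-1/d})$. The construction takes $O(km^{d-1})$
  time, and a query takes $O((k/m)^{1-1/d})$ time.
\end{enumerate}

\begin{lemma}\label{lem:range}
After $O(n^{\alpha+\epsilon})$ expected preprocessing time, a violation
query can be answered in $O(n^{1/(d+1)+\epsilon})$ time.
\end{lemma}
\begin{proof}
This is the usual multi-level construction, and we again omit factors
$n^\epsilon$. Define $m$ by $nm^{d-1}=n^\alpha$. Call a structure on $k$
balls \emph{efficient} if its preprocessing time is
$O(k\min\{k,m\}^{d-1})$ and its query time is $O((1+k/m)^{1-1/d})$.

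The condition $f_i(z)>\tau$ says that the point $(a_i,|a_i|^2-r_i^2)$
lies in a halfspace of $\R^{d+1}$. As $h\leq d$, the first structure with
$u=\min\{k^h,\,k\min\{k,m\}^{d-1}\}$ is efficient for deciding whether
some ball satisfies this condition. To add one halfspace condition on
$a_i$, we use the second structure with parameter $\min\{k,m\}$ and
attach an efficient structure to every stored subset. Multiplying the
numbers of subsets by their costs shows that the result is again
efficient. We do this once for each halfspace defining $\Delta$.

Finally, we build such a structure at each node of a balanced binary tree
on the indices. One descent in this tree finds the smallest index. The
query time is $O((n/m)^{1-1/d})=O(n^{1-\alpha/d})=O(n^{1/(d+1)})$.
\end{proof}

We will solve two kinds of \emph{programs}. In each we want the top of a
family of balls, or a report that the family has no common point.
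\begin{itemize}
\item[(A)] Given a set $Y$ of fewer than $d$ indices, a convex polytope
  $\Delta$ with $O(1)$ vertices, and $\tau\geq0$, the family is
  $\{D_i:i\in Y\}\cup\{D_j^\tau:a_j\in\Delta\}$.
\item[(B)] Given a point $c$, the family is $\{D_j:c\notin D_j\}$.
\end{itemize}
Each family consists of a set $W_0$ of fewer than $d$ explicit balls and
an implicit, randomly ordered list $\HH=(H_1,H_2,\dots)$. For~(A), one
violation query finds the first ball of $\HH$ that misses a given point
$z$. For~(B) two queries suffice, one on each side of the bisector of $c$
and $z$, because a ball misses both points exactly when it misses the one
nearer to its center. For $z=\infty$, and for $z=c$ in~(B), we drop the
condition on $z$.

The next lemma is a version of the randomized incremental method of
Seidel~\cite{seidel} and of Sharir and Welzl~\cite{sw}. See
Chan~\cite{chan96} for related reductions from optimization queries to
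range queries.

\begin{lemma}\label{lem:program}
A program chosen independently of the random order can be solved with
$O(\log^d n)$ violation queries in expectation. More precisely, for every
$t\geq0$ the number of queries is $O((t+\log n)^d)$ with probability at
least $1-2^{-t}$.
\end{lemma}
\begin{proof}
Let $\HH_k=\{H_1,\dots,H_k\}$. The procedure $\textsc{Solve}(W,k)$
returns a basis of $W\cup\HH_k$. It first computes a basis $B$ of $W$.
As long as the first ball $H_j$ that misses $\tp(B)$ exists and has
$j\leq k$, it replaces $B$ by $\textsc{Solve}(W\cup B\cup\{H_j\},j-1)$.
The whole computation stops if some first argument has no common point.
We call $\textsc{Solve}(W_0,|\HH|)$. By induction, $B$ is a basis of
$W\cup\HH_{j-1}$ just before $H_j$ is handled, and of $W\cup\HH_j$ just
afterwards. So the procedure is correct.

Consider a call with first argument $W'$, where $W'$ has a common point.
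Let $H_j$ be a ball whose handling started this call or one of its
ancestors, and let $W$ and $B$ be the sets at that moment. Then
$B\cup\{H_j\}\subseteq W'\subseteq W\cup\HH_j$. Hence $\tp(W')$ is
strictly lower than $\tp(B)$, while $\tp(W'\setminus\{H_j\})=\tp(B)$.
Thus $H_j$ belongs to every basis of $W'$. Different ancestors give
different balls, so the call has depth at most $d$. In particular, all
first arguments have size $O(1)$.

Now fix $W$. Say that $j$ is an \emph{event} if $W\cup\HH_{j-1}$ has a
top and $H_j$ misses it. The loop of a call with first argument $W$ runs
at most once per event. Condition on the set $\HH_j$ and on the order of
the later balls, which determines all later events. For $j$ to be an
event, $H_j$ must belong to a fixed basis of $W\cup\HH_j$ or, if this
family has no common point, to a fixed subfamily of at most $d+1$ balls
with no common point. This has probability at most $(d+1)/j$. The number
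$Z$ of events therefore satisfies
\[
  \mathrm{E}[2^Z]\leq\prod_{j=1}^n\Bigl(1+\frac{d+1}{j}\Bigr)
  \leq(n+1)^{d+1}.
\]
There are $n^{O(1)}$ possible sets $W$. By Markov's inequality and the
union bound, with probability at least $1-2^{-t}$ every loop runs
$O(t+\log n)$ times. The depth bound now gives both claims.
\end{proof}

\subsection{Candidates for the Lower Point}\label{sec:candidates}

For the rest of Section~\ref{sec:piercing}, we scale the input so that
all balls lie within distance $1/2$ of the origin. We are given a number
$\delta_0\in(0,1]$, and we look for canonical pairs whose points are at
least $\delta_0$ apart. Put
\[
  \ell=\log_2\frac{2}{\delta_0},\qquad
  \eta=\frac1{12d},\qquad \sigma=\frac{\delta_0}{12d^2}.
\]

\paragraph{The ball that is left out.}
For the analysis, fix a canonical pair $(c,c')$. Let $v=c'-c$ and
$\delta=|v|$, and assume that $\delta\geq\delta_0$. We have $\delta\leq1$
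and $v\cdot e\geq0$. The function of Observation~\ref{obs:bisector} is
\[
  g(a)=\delta^2+2v\cdot(c-a).
\]
The distances from a center $a_i$ to $c$ and to $c'$ are at most $1$ and
differ by at most $\delta$, so $|g(a_i)|\leq2\delta$.

The point $c$ maximizes the height over at most $d$ balls. The Fritz John
conditions~\cite{john} need no nondegeneracy assumption. They give a set
$X$ of at most $d$ indices with $f_i(c)=0$, and multipliers
$\lambda_0\geq0$ and $\lambda_i>0$ for $i\in X$, such that
\begin{equation}\label{eq:john}
  \lambda_0e=\sum_{i\in X}\lambda_i(c-a_i),\qquad
  \sum_{i\in X}\lambda_i=1.
\end{equation}
The normalization is possible because $e\neq0$, and it implies
$\lambda_0\leq1$. For $i\in X$ we have
$f_i(z)=|z-c|^2+2(z-c)\cdot(c-a_i)$. Therefore
\begin{equation}\label{eq:lagrange}
  \sum_{i\in X}\lambda_if_i(z)=|z-c|^2+2\lambda_0\,e\cdot(z-c)
  \qquad\text{for all }z\in\R^d.
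\end{equation}
Taking $z=c'$ gives
\begin{equation}\label{eq:sum}
  \sum_{i\in X}\lambda_ig(a_i)=\delta^2+2\lambda_0\,v\cdot e
  \geq\delta^2.
\end{equation}
Let $p\in X$ be an index whose term $M=\lambda_pg(a_p)$ in this sum is
largest. The ball $D_p$ is the one that we do not guess. The positive
terms in~\eqref{eq:sum} add up to at most $dM$, and they outweigh the
negative terms. So
\begin{equation}\label{eq:M}
  \delta^2\leq\delta^2+2\lambda_0\,v\cdot e\leq dM,\qquad
  \sum_{i\in X}\lambda_i|g(a_i)|\leq2dM.
\end{equation}
It follows that $\lambda_p\geq M/(2\delta)\geq\delta/(2d)>\sigma$.

\paragraph{Guesses and their polytopes.}
We cover $[0,1]$ by $O(\ell)$ \emph{scale intervals}, namely $[0,\sigma]$
and $[\sigma(1+\eta)^j,\sigma(1+\eta)^{j+1}]$ for $j=0,1,\dots$. If $\nu$
and $\lambda$ lie in the same scale interval, then
\begin{equation}\label{eq:close}
  |\nu-\lambda|\leq\eta\lambda+\sigma.
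\end{equation}
A \emph{guess} consists of
\begin{itemize}
\item a set $Y$ of at most $d-1$ indices, possibly empty,
\item scale intervals $I_0$, $I_*$ and $I_i$ for $i\in Y$, where the
  lower endpoint $\mu$ of $I_*$ is positive,
\item a power of two $\hat\delta\in[\delta_0,1]$.
\end{itemize}
There are $O(n^{d-1}\ell^{d+2})$ guesses. A guess is \emph{correct} if
$Y=X\setminus\{p\}$, $\lambda_0\in I_0$, $\lambda_p\in I_*$,
$\lambda_i\in I_i$ for all $i\in Y$, and
$\delta\leq\hat\delta<2\delta$. Since $\lambda_p>\sigma$, a correct guess
exists.

Given a guess and a cube $C$, consider the map
\[
  \psi(z,\nu)=z-\frac1{\nu_*}
  \Bigl(\nu_0e+\sum_{i\in Y}\nu_i(a_i-z)\Bigr)
\]
on the box defined by $z\in C$, $\nu_0\in I_0$, $\nu_*\in I_*$ and
$\nu_i\in I_i$. Let $\Delta(C)$ be the convex hull of the images of the
corners of this box. This polytope has $O(1)$ vertices, and it can be
computed from the guess and $C$ in constant time. The following lemma is
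the main step of the paper.

\begin{lemma}\label{lem:polytope}
Suppose that the guess is correct and that $C$ is a cube of size $w$
containing $c$. Then
\begin{itemize}
\item[(a)] $a_p\in\Delta(C)$,
\item[(b)] $g\geq-8d\hat\delta w/\mu$ on $\Delta(C)$, and
\item[(c)] $g\geq0$ on $\Delta(C)$ if $w\leq\delta/(16d^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\lambda_*=\lambda_p$. Solving~\eqref{eq:john} for $a_p$ gives
$a_p=\psi(c,\lambda)$. The map $\psi$ is affine separately in $z$, in
$\nu_0$, in each $\nu_i$, and in $1/\nu_*$. So the image of the whole box
lies in the convex hull of the images of its corners. This proves~(a).

As $g$ is affine, it suffices to prove (b) and (c) at the points
$\psi(z,\nu)$. Let $N=\nu_*+\sum_{i\in Y}\nu_i$. By~\eqref{eq:close} we
have $N\leq1+\eta+d\sigma\leq2$. Using $2v\cdot(a_i-z)=g(z)-g(a_i)$, we
find
\[
  \nu_*\,g(\psi(z,\nu))
  =Ng(z)+2\nu_0\,v\cdot e-\sum_{i\in Y}\nu_ig(a_i).
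\]
Since $|z-c|\leq2dw$, we have $g(z)\geq\delta^2-4d\delta w$. The
right-hand side is therefore at least $F(\nu)-8d\delta w$, where
\[
  F(\nu)=N\delta^2+2\nu_0\,v\cdot e-\sum_{i\in Y}\nu_ig(a_i).
\]
By~\eqref{eq:sum}, $F(\lambda)=M$. From \eqref{eq:close}, \eqref{eq:M},
$0\leq v\cdot e\leq\delta\leq1$ and $|g(a_i)|\leq2\delta$ we get
\begin{align*}
  |F(\nu)-F(\lambda)|
  &\leq\eta\Bigl(\delta^2+2\lambda_0\,v\cdot e
       +\sum_{i\in Y}\lambda_i|g(a_i)|\Bigr)
       +\sigma\bigl(d\delta^2+2\delta+2(d-1)\delta\bigr)\\
  &\leq3d\eta M+3d\sigma\delta
   \;\leq\;\frac M4+\frac{\delta^2}{4d}\;\leq\;\frac M2.
\end{align*}
Thus $F(\nu)\geq M/2\geq\delta^2/(2d)$, and
\[
  \nu_*\,g(\psi(z,\nu))\geq\frac{\delta^2}{2d}-8d\delta w.
\]
This gives (c). It also gives (b), because $\nu_*\geq\mu$ and
$\delta\leq\hat\delta$.
\end{proof}

\paragraph{Shrinking the cube.}
Part~(c) needs a cube of size about $\delta$ around $c$, and there are
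too many such cubes to try them all. We use part~(b) to find one. Let
$z(C,\tau)$ be the solution of program~(A) for $Y$, $\Delta(C)$ and
$\tau$.

\begin{lemma}\label{lem:shrink}
Suppose that the guess is correct and that $C$ is a cube of size $w$
containing $c$.
\begin{itemize}
\item[(a)] If $w\geq256d\hat\delta$, then $z(C,8d\hat\delta w/\mu)$
  exists and lies within distance $w/4$ of $c$.
\item[(b)] If $w\leq\delta/(16d^2)$, then $z(C,0)=c$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\tau=8d\hat\delta w/\mu$ in case~(a) and $\tau=0$ in case~(b). By
Lemma~\ref{lem:polytope}, $g\geq-\tau$ on $\Delta(C)$. By
Observation~\ref{obs:bisector}, $c$ lies in $D_j^\tau$ whenever
$a_j\in\Delta(C)$. It also lies in $D_i$ for $i\in Y$. Moreover,
$D_p^\tau$ is one of the balls of the program. So $z=z(C,\tau)$ is a
point with $e\cdot(z-c)\geq0$, $f_p(z)\leq\tau$, and $f_i(z)\leq0$ for
$i\in Y$. Now~\eqref{eq:lagrange} yields
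\[
  |z-c|^2\leq\sum_{i\in X}\lambda_if_i(z)\leq\lambda_p\tau\leq2\mu\tau.
\]
The last expression equals $16d\hat\delta w\leq w^2/16$ in case~(a), and
it is zero in case~(b).
\end{proof}

We process each guess as follows.
\begin{enumerate}
\item Let $C$ be the cube of size $w=1/2$ centered at the origin.
\item While $w\geq256d\hat\delta$, compute $z=z(C,8d\hat\delta w/\mu)$,
  and abandon the guess if the program does not return a point. Among the
  $5^d$ points obtained by adding a vector of
  $\frac w2\{-2,-1,0,1,2\}^d$ to the center of $C$, take one nearest to
  $z$. Replace $C$ by the cube of size $w/2$ with this center, and halve
  $w$.
\item Divide $C$ into $K^d$ equal cubes, where $K=2^{13}d^3$. For each
  such cube $C'$, report $z(C',0)$ as a \emph{candidate} if the program
  returns a point.
\end{enumerate}

For a correct guess, $C$ always contains $c$. This is true after Step~1.
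In Step~2, Lemma~\ref{lem:shrink}(a) gives $|z-c|\leq w/4$. So $z$
differs from the old center by at most $5w/4$ in each coordinate, and
hence from the new center by at most $w/4$. It follows that $c$ lies in
the new cube. When Step~3 starts we have $w<512d\delta$, so the small
cubes have size less than $\delta/(16d^2)$. One of them contains $c$, and
for this cube we report $c$ by Lemma~\ref{lem:shrink}(b).

Every guess, correct or not, leads to $O(\ell)$ programs and $O(1)$
candidates. We have proved:

\begin{lemma}\label{lem:candidates}
By solving $O(n^{d-1}\ell^{d+3})$ programs of type~(A), we can compute a
set of $O(n^{d-1}\ell^{d+2})$ candidates that contains the lower point of
every canonical pair $(c,c')$ with $|c'-c|\geq\delta_0$.
\end{lemma}

\subsection{Decision Algorithm}

We build the structure of Lemma~\ref{lem:range}, compute the candidates,
and solve program~(B) for each candidate $c$. If it returns a point
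$c'$, then $c$ and $c'$ pierce $\D$. If it returns $\infty$, then $c$
alone pierces $\D$. If neither happens for any candidate, we answer
``no''.

The answer to a program is unique, so the programs that we pose do not
depend on the random order, and Lemma~\ref{lem:program} applies to each
of them. They take $O(n^{d-1}\ell^{d+3}\cdot n^{1/(d+1)+\epsilon})$
expected time in total.

\begin{theorem}\label{th:decision}
Let $\D$ be a set of $n$ balls within distance $1/2$ of the origin of
$\R^d$, and let $0<\delta_0\leq1$. In
$O(n^{\alpha+\epsilon}\log^{d+3}(2/\delta_0))$ expected time we can
either find two points that pierce $\D$, or conclude that no canonical
pair has its points at distance $\delta_0$ or more.
\end{theorem}

\section{Covering Points with Two Centers}

Two balls of radius $r$ cover $P$ exactly when their centers pierce the
balls of radius $r$ around the points of $P$. It remains to choose
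$\delta_0$ and to search for the optimal radius. We treat rational and
real inputs separately.

\subsection{Rational Coordinates}

We solve a slightly more general problem. Let $D_i(t)$ be the ball with
center $a_i$ and radius $\rho_i+\gamma_it$, where $\rho_i\geq0$ and
$\gamma_i>0$. We want the least $t^*\geq0$ for which two points pierce
all the balls $D_i(t^*)$. The two-center problem is the case $\rho_i=0$,
$\gamma_i=1$. For weighted points, $1/\gamma_i$ is the weight of $a_i$.
For input balls of radii $r_i$ we take $\gamma_i=1$. Then $\rho_i=r_i$
asks for two smallest congruent balls that together intersect every input
ball. The choice $\rho_i=\max_jr_j-r_i$ asks for two smallest congruent
balls such that each input ball is contained in one of them; their radius
is $t^*+\max_jr_j$. These last two reductions are from~\cite{ahn}.

Suppose that all input numbers are fractions with $L$-bit numerators and
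denominators. We use the following consequence of quantifier elimination
and Cauchy's root bound~\cite{bpr}. If a nonzero real number is the only
solution of a first-order formula over the reals that has constant size,
constant degree and $O(L)$-bit rational coefficients, then its absolute
value lies between $2^{-O(L)}$ and $2^{O(L)}$.

\paragraph{Testing a value.}
Let $t\geq0$ be a rational number with $O(L)$ bits. We scale the balls
$D_i(t)$ by a factor $2^{-O(L)}$ so that Theorem~\ref{th:decision}
applies. One program of type~(A) tells us whether they have a common
point. If they do not, the two points of any canonical pair are distinct.
Their distance is determined by at most $2d$ balls, so it is at least
$\delta_0=2^{-O(L)}$. By Observation~\ref{obs:canonical} and
Theorem~\ref{th:decision}, we can thus decide whether $t\geq t^*$, and
find a piercing pair if so, in $O(n^{\alpha+\epsilon}L^{d+3})$ expected
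time.

\paragraph{Finding $t^*$.}
The \emph{cost} of a set of indices is the least $t\geq0$ at which its
balls have a common point. The cost of a bipartition is the larger cost
of its two parts, and $t^*$ is the least cost of a bipartition. By
Helly's theorem every cost is determined by at most $d+1$ balls. So there
is a constant $b$ such that all costs are less than $2^{bL}$, and
distinct costs differ by more than $2^{-bL}$.

With $O(L)$ bisection steps on $[0,2^{bL}]$ we obtain a piercing pair for
some $t\leq t^*+2^{-bL}$. Assigning each ball to a point of this pair
that it contains gives a bipartition whose cost lies in $[t^*,t]$. This
cost must equal $t^*$. The optimal centers of the two parts are solutions
of LP-type problems of constant dimension, and we compute them in $O(n)$
expected time~\cite{sw,amenta}.

\begin{theorem}\label{th:rational}
For $n$ points in $\R^d$ with $L$-bit rational coordinates, the
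two-center problem can be solved exactly in
$O(n^{d-1+1/(d+1)+\epsilon}L^{d+4})$ expected time. The same bound holds
for weighted points and for the two problems on balls described above, if
the weights and radii are also $L$-bit rationals.
\end{theorem}

\subsection{Real Coordinates}

Now let $P$ be an arbitrary set of $n\geq3$ distinct points, so that
$r^*>0$. We compute its smallest enclosing ball, move the center to the
origin, and scale so that $r_0=1/4$.

We always have $r^*<r_0$, so $\Phi=r_0/(r_0-r^*)$ is finite. To see this,
take a hyperplane through the origin that avoids the points of $P$ of
norm $r_0$. If we move the center slightly along the normal to either
side, all points on that closed side are at distance less than $r_0$ from
it.

\paragraph{Bounding the separation.}
If two balls of radius $r$ with centers at distance $\delta$ cover $P$,
then the ball of radius $r+\delta/2$ around their midpoint covers $P$.
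Hence $\delta\geq2(r_0-r)$. It follows that Theorem~\ref{th:decision}
with $\delta_0=2^{-j-1}$ correctly decides whether $r\geq r^*$ for every
$r\leq(1-2^{-j})r_0$. As in~\cite{abs}, we test the radii
$(1-2^{-j})r_0$ for $j=1,2,\dots$ until the answer is ``yes''. This
happens at $j=\lceil\log_2\Phi\rceil$. From now on we keep this value of
$\delta_0$, so $\ell=O(\log(2\Phi))$.

\paragraph{Parametric search.}
We apply Megiddo's technique~\cite{megiddo}, with the decision algorithm
itself as the generic algorithm. All balls have the same radius $r$, so
we can build the structure of Lemma~\ref{lem:range} on the points
$(a_i,|a_i|^2)$ and add $r^2$ to the threshold of each query. The
structure and the guesses then do not depend on $r$. The cubes and
polytopes depend on $r$ only through choices among $O(1)$ alternatives.
Every point that varies with $r$ is the top of $O(1)$ balls. Each
comparison is therefore a semialgebraic condition of constant complexity
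on $r$, and its outcome changes at $O(1)$ \emph{critical values}.

The guesses can be processed in parallel. Each poses $O(\ell)$ programs,
one after another. A violation query searches trees of logarithmic depth
level by level, so its comparisons fall into $\log^{O(1)}n$ rounds of
independent comparisons (see~\cite{am93} for halfspace emptiness). By the
tail bound of Lemma~\ref{lem:program} and a union bound over all
programs, the run for any fixed $r$ has $\ell\log^{O(1)}(n\ell)$ rounds in
expectation.

We maintain an interval $(r^-,r^+]$ that contains $r^*$, starting with
$(0,(1-2^{-j})r_0]$. In each round we collect the critical values inside
the interval and locate $r^*$ among them by binary search. This takes
$O(\log(n\ell))$ calls to the decision algorithm, each with a fresh
random order. Afterwards every comparison of the round has one outcome on
all of $(r^-,r^+)$, and the simulation continues with that outcome. What
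we simulate is the run for radii just below $r^*$. Its programs do not
depend on the random order, so the bounds on the work and on the number
of rounds apply to it.

At the end, all radii in $(r^-,r^+)$ give the same run. Since $r^-<r^*$,
its answer is ``no'', and hence $r^*=r^+$. One more call yields the
centers. The expected total time is
$O(n^{\alpha+\epsilon}\ell^{d+4}\log^{O(1)}(n\ell))$. Adjusting
$\epsilon$, we obtain:

\begin{theorem}\label{th:real}
For any set of $n\geq3$ distinct points in $\R^d$, the two-center problem
can be solved exactly in $O(n^{d-1+1/(d+1)+\epsilon}\log^{d+5}(2\Phi))$
expected time, where $\Phi=r_0/(r_0-r^*)$. The value of $\Phi$ need not
be known in advance.
\end{theorem}

\paragraph{The exponent $d-1$.}
Let $P=\{\pm u_1,\dots,\pm u_n\}$ consist of unit vectors, and let
$0<h<1$. Then $r^*\leq\sqrt{1-h^2}$ if and only if some unit vector $x$
satisfies $|u_i\cdot x|\geq h$ for all $i$. Given $x$, we use the centers
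$\pm hx$. Conversely, each of the two balls must contain exactly one
point of every antipodal pair, and it meets the unit sphere within a cap
$\{u:u\cdot x\geq h\}$. So the two-center problem includes the question
of whether $n$ open zones of equal width cover a $(d-1)$-dimensional
sphere. The boundaries of these zones can form $\Theta(n^{d-1})$ cells.
This is not a lower bound, but an exponent below $d-1$ would also have to
beat the enumeration of those cells.

\end{document}
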